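# A convexity proof of the Sobolev continuity of the bilinear maximal operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro and Moreira proved that the bilinear maximal operator is bounded and continuous from $W^{1,p}\times W^{1,q}$ to $W^{1,r}$, with a pointwise gradient estimate. We give a one-page proof of all three assertions, starting from the same Lebesgue-space bound. Convexity traps each derivative of the maximal function between two quotients that depend continuously on the data. The proof uses no optimal radii, and it treats $r=1$ and $r>1$ alike.

## 1. The theorem

Let $B_R\subset\mathbb R^n$ be the ball of radius $R$ centered at the origin. For real $\alpha\ne1$, put

$$
\mathcal M(f,g)(x)=\sup_{R>0}\frac1{|B_R|}\int_{B_R}|f(x-\alpha y)\,g(x-y)|\,dy .
$$

Functions may be real or complex valued. We write $\|f\|_{1,p}=\|f\|_p+\|\nabla f\|_p$.

**Theorem 1.** *Let $n\ge1$, $1<p,q<\infty$ and $1/r=1/p+1/q\le1$. Then*

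$$
\mathcal M:W^{1,p}(\mathbb R^n)\times W^{1,q}(\mathbb R^n)\to W^{1,r}(\mathbb R^n)
$$

*is bounded and continuous, and*

$$
|\nabla\mathcal M(f,g)|\le \mathcal M(|\nabla f|,g)+\mathcal M(f,|\nabla g|)\quad\text{a.e.}\tag{1}
$$

This is Theorem 1 of Carneiro and Moreira [CM], together with the case $r=1$, $n\ge2$, which is left conditional there.

### Previous work

For the Hardy–Littlewood operator $M$ on $W^{1,p}$, $1<p<\infty$, Kinnunen [K] proved boundedness and Luiro [Lu] proved continuity. Hajłasz and Onninen [HO] extended the boundedness to all $L^p$-bounded sublinear operators that commute with translations. Continuity is the harder part, because $f\mapsto|\nabla Mf|$ is not sublinear. See [C] for a survey.

The proof in [CM] consists of two separate arguments.

* **Boundedness** follows a method of [HO]. A line-integral inequality is proved for smooth functions and passed to the limit on almost every line. The characterization of Sobolev functions by absolute continuity on lines is then applied.
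* **Continuity** follows [Lu] and studies the set of radii at which the supremum is attained. It needs a bilinear Lebesgue differentiation theorem for the radius $0$. It also needs three lemmas, for whose proofs the reader is referred to [Lu]: stability in measure of the optimal radii, their behavior under translation, and a formula for the derivative at an optimal radius. It ends with a uniform continuity argument outside three exceptional sets.

I know of no simpler proof of this theorem in the literature. Later continuity results for multilinear maximal operators, such as [HLX] and [LXY], also follow Luiro's scheme.

The closest abstract result is due to Arendt and Kreuter [AK]. For a Banach space $X$, they show that $v\mapsto\|v\|_X$ is continuous from $W^{1,r}(\Omega;X)$ to $W^{1,r}(\Omega)$. One could approach Theorem 1 through that result. This would require realizing the integrand as a Banach-valued Sobolev function, and it would rest on their chain rule, which again uses absolute continuity on lines.

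### What is new

The contribution is the proof in Section 3. A single pair of inequalities, (5) below, gives both the gradient estimate and continuity. All the steps from [CM] listed above are eliminated, and no result of [AK], [CM], [HO], [K] or [Lu] is used. The proof also needs no weak compactness and no information about the map $f\mapsto|f|$ on Sobolev spaces.

Two ideas are borrowed. The final squeeze is the classical argument that derivatives of convergent convex functions converge wherever the limit is differentiable [R, §§24–25]. The observation that the two one-sided derivatives of a norm agree along a Sobolev function appears in [AK, §4]. Here that agreement follows from the uniqueness of distributional limits.

Sections 2 and 3 contain the whole proof of the theorem of [CM]. Section 4 adds the case $r=1$, $n\ge2$, and applies the same argument to general sublinear operators.

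## 2. The two inputs

Both of the following facts are also inputs in [CM].

**(A) The Lebesgue-space bound.** *For the exponents of Theorem 1 there is $K=K(n,p,q,\alpha)$ such that*

$$
\|\mathcal M(f,g)\|_r\le K\|f\|_p\|g\|_q\qquad(f\in L^p,\ g\in L^q).
$$

If $\alpha=0$, then $\mathcal M(f,g)=|f|\,Mg$. If $\alpha\neq0$ and $r>1$, then

$$
\mathcal M(f,g)\le \big(M|f|^{p/r}\big)^{r/p}\big(M|g|^{q/r}\big)^{r/q}.
$$

In both cases (A) follows from Hölder's inequality and the Hardy–Littlewood theorem. For $\alpha\ne0,1$ and $n=r=1$, statement (A) is Lacey's theorem [La, Theorem 1.1]. These are all the cases considered in [CM]. The remaining case is proved in Section 4.1.

Statement (A) involves no derivatives, and no proof of Theorem 1 can avoid it. Indeed, apply the Sobolev bound to $f(\lambda\,\cdot)$ and $g(\lambda\,\cdot)$ and let $\lambda\to0$. This gives back (A) for all Sobolev functions $f,g$.

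**(B) Difference quotients.** Fix a unit vector $e\in\mathbb R^n$ and write

$$
\tau_tf=f(\cdot+te),\qquad \Delta_tf=\frac{\tau_tf-f}{t},\qquad f'=e\cdot\nabla f .
$$

*If $f\in W^{1,p}$ and $1\le p<\infty$, then $\tau_tf\to f$ and $\Delta_tf\to f'$ in $L^p$ as $t\to0$.*

This follows from the continuity of translations in $L^p$ and the identity $\Delta_tf=\int_0^1\tau_{st}f'\,ds$.

## 3. Proof of Theorem 1

We use Borel representatives throughout. For a Borel function $F$ on $\mathbb R^n\times\mathbb R^n$, and for $a\in L^p$ and $b\in L^q$, put

$$
NF(x)=\sup_{R>0}\frac1{|B_R|}\int_{B_R}|F(x,y)|\,dy,
\qquad [a,b](x,y)=a(x-\alpha y)\,b(x-y).
$$

Thus $\mathcal M(a,b)=N[a,b]$. Rational radii suffice in the supremum, so $NF$ is measurable.

For each $x$, the map $F\mapsto NF(x)$ is a seminorm, with the value $+\infty$ allowed. Every function to which we apply $N$ is a finite sum of brackets $[a,b]$, so its image is finite a.e. by (A). For such $F$ and $G$,

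$$
|NF-NG|\le N(F-G)\quad\text{a.e.}\tag{2}
$$

Since $[a,b]-[c,d]=[a-c,b]+[c,b-d]$, (A) also gives

$$
\big\|N([a,b]-[c,d])\big\|_r\le K\big(\|a-c\|_p\|b\|_q+\|c\|_p\|b-d\|_q\big).\tag{3}
$$

Now let $f\in W^{1,p}$, $g\in W^{1,q}$ and $u=\mathcal M(f,g)$, and fix a unit vector $e$. We have $\tau_tu=N[\tau_tf,\tau_tg]$. The idea is to replace the bracket by its first-order expansion in $t$. Define

$$
U_t=N\big([f,g]+t[f',g]+t[f,g']\big),
\qquad
Q_t=\frac{U_t-U_0}{t}\quad(t\ne0).
$$

Note that $U_0=u$.

### Step 1. Three properties of $Q_t$

**(i)** *For fixed $t\neq0$, the maps $(f,g)\mapsto u$ and $(f,g)\mapsto Q_t$ are continuous from $W^{1,p}\times W^{1,q}$ to $L^r$.*

Indeed, (2) and (3) show that $(f,g)\mapsto U_t$ is continuous for every real $t$.

**(ii)** *For a.e. $x$, the function $t\mapsto Q_t(x)$ is nondecreasing on $\mathbb R\setminus\{0\}$, and $|Q_t(x)|\le H(x)$, where*

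$$
H=\mathcal M(f',g)+\mathcal M(f,g')\in L^r .
$$

Take any $x$ with $u(x)+H(x)<\infty$. The function $t\mapsto U_t(x)$ is finite, and it is convex because it is a seminorm evaluated along a line. Its difference quotients at $0$ are therefore nondecreasing. The bound follows from (2).

**(iii)** *$\|\Delta_tu-Q_t\|_r\to0$ as $t\to0$.*

By bilinearity, $[\tau_tf,\tau_tg]=[f,g]+t[\Delta_tf,\tau_tg]+t[f,\Delta_tg]$. Hence (2) gives

$$
|\Delta_tu-Q_t|=\frac{|\tau_tu-U_t|}{|t|}
\le N\big([\Delta_tf,\tau_tg]-[f',g]\big)+N\big([f,\Delta_tg]-[f,g']\big).
$$

The right side tends to $0$ in $L^r$ by (3) and (B).

### Step 2. The derivative and its bound

By (ii) and dominated convergence, $Q_t$ has limits $Q_+$ as $t\downarrow0$ and $Q_-$ as $t\uparrow0$, both a.e. and in $L^r$. By (iii), $\Delta_tu$ has the same one-sided limits in $L^r$.

On the other hand, $\Delta_tu$ converges from both sides to the distributional derivative $u'$. Indeed, for $\varphi\in C_c^\infty$,

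$$
\int(\Delta_tu)\,\varphi=-\int u\,\Delta_{-t}\varphi\longrightarrow-\int u\,\varphi' .
$$

Therefore $u'=Q_+=Q_-\in L^r$, and

$$
\|Q_t-u'\|_r\to0\qquad(t\to0).\tag{4}
$$

By monotonicity,

$$
\boxed{\,Q_{-t}\le u'\le Q_t\quad\text{a.e., for every }t>0.\,}\tag{5}
$$

Since $e$ was arbitrary, $u\in W^{1,r}$. By (5) and (ii),

$$
|e\cdot\nabla u|\le H\le\mathcal M(|\nabla f|,g)+\mathcal M(f,|\nabla g|)\quad\text{a.e.}
$$

Taking the supremum over a countable dense set of unit vectors $e$ proves (1). Then (A) gives $\|u\|_{1,r}\le K\|f\|_{1,p}\|g\|_{1,q}$.

### Step 3. Continuity

Let $(f_j,g_j)\to(f,g)$ in $W^{1,p}\times W^{1,q}$, and let $u_j$ and $Q^j_t$ be the corresponding functions. By (i), $u_j\to u$ in $L^r$.

Fix $t>0$. By (5), $u_j'$ lies between $Q^j_{-t}$ and $Q^j_t$, so

$$
|u_j'-u'|\le|Q^j_t-u'|+|Q^j_{-t}-u'|\quad\text{a.e.}
$$

Take $L^r$ norms and use (i):

$$
\limsup_{j\to\infty}\|u_j'-u'\|_r\le\|Q_t-u'\|_r+\|Q_{-t}-u'\|_r .
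$$

By (4), the right side tends to $0$ as $t\downarrow0$. Letting $e$ run through the coordinate vectors, we obtain $u_j\to u$ in $W^{1,r}$. $\qquad\blacksquare$

## 4. Two complements

### 4.1. The bound (A) for $r=1$ and $n\ge2$

The remark after Theorem 1 in [CM] states this bound as believed to be true. It follows from the one-dimensional case by the Calderón–Zygmund method of rotations [CZ]. The method is standard, and I claim no novelty for this step.

Let $\sigma$ be the normalized surface measure on $S^{n-1}$. For $\theta\in S^{n-1}$, put

$$
\mathcal M_\theta(f,g)(x)=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x-\alpha s\theta)\,g(x-s\theta)|\,ds .
$$

This is jointly measurable in $(x,\theta)$, since rational $R$ suffice. For Borel $h\ge0$, polar coordinates give

$$
\frac1{|B_R|}\int_{B_R}h
=n\int_{S^{n-1}}\frac1{2R}\int_{-R}^Rh(s\theta)\Big(\frac{|s|}{R}\Big)^{n-1}ds\,d\sigma(\theta).
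$$

Hence $\mathcal M(f,g)\le n\int_{S^{n-1}}\mathcal M_\theta(f,g)\,d\sigma(\theta)$.

For $z\in\theta^\perp$, let $f_z(s)=f(z+s\theta)$ and $g_z(s)=g(z+s\theta)$. On the line $z+\mathbb R\theta$, the function $\mathcal M_\theta(f,g)$ is the one-dimensional bilinear maximal function of $f_z$ and $g_z$. Let $K_1$ be the constant in (A) for $n=r=1$. Since $1/p+1/q=1$, Fubini's theorem and Hölder's inequality give

$$
\|\mathcal M_\theta(f,g)\|_1
\le K_1\int_{\theta^\perp}\|f_z\|_{L^p(\mathbb R)}\|g_z\|_{L^q(\mathbb R)}\,dz
\le K_1\|f\|_p\|g\|_q .
$$

Integrating in $\theta$ proves (A) with $K=nK_1$. $\qquad\blacksquare$

### 4.2. Sublinear operators that commute with translations

Apart from the form of the majorant $H$, Steps 2 and 3 use only properties (i)–(iii). For homogeneous operators, they therefore add continuity to the boundedness theorem of [HO].

**Theorem 2.** *Let $1\le p,r<\infty$. Let $T$ map $L^p(\mathbb R^n)$ to nonnegative functions in $L^r(\mathbb R^n)$ and commute with translations. Suppose that, for all $f,g\in L^p$ and $\lambda\in\mathbb R$,*

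$$
T(f+g)\le Tf+Tg\ \text{ a.e.},\qquad T(\lambda f)=|\lambda|\,Tf\ \text{ a.e.},\qquad\|Tf\|_r\le K\|f\|_p .
$$

*Then $T:W^{1,p}\to W^{1,r}$ is bounded and continuous, and $|\partial_iTf|\le T(\partial_if)$ a.e. for each $i$.*

*Proof.* The hypotheses give $|Ta-Tb|\le T(a-b)$ a.e. Put

$$
u=Tf,\qquad U_t=T(f+tf'),\qquad Q_t=\frac{U_t-U_0}{t}.
$$

Restrict $t$ to the rationals, so that one null set serves for all the pointwise inequalities.

Property (i) holds because $T$ is Lipschitz from $L^p$ to $L^r$. Property (ii) holds with $H=T(f')$, because $U_t$ is convex in $t$. Property (iii) follows from (B) and the inequality $|\Delta_tu-Q_t|\le T(\Delta_tf-f')$.

Step 2 now gives $u'\in L^r$, together with (4), (5) and $|u'|\le T(f')$. This proves the pointwise estimate and boundedness. Step 3 gives continuity. $\qquad\blacksquare$

Taking $T=M$ and $1<p=r<\infty$ recovers the theorems of Kinnunen [K] and Luiro [Lu]. The argument needs a strong Lebesgue-space bound. It therefore does not address the $W^{1,1}$ endpoint for $M$, for which see the recent preprint [Lo] and its references.

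## References

[AK] W. Arendt and M. Kreuter, *Mapping theorems for Sobolev spaces of vector-valued functions*, Studia Math. 240 (2018), 275–299. arXiv:1611.06161.

[C] E. Carneiro, *Regularity of maximal operators: recent progress and some open problems*, arXiv:1912.04625.

[CM] E. Carneiro and D. Moreira, *On the regularity of maximal operators*, Proc. Amer. Math. Soc. 136 (2008), 4395–4404. arXiv:0809.4044.

[CZ] A. P. Calderón and A. Zygmund, *On singular integrals*, Amer. J. Math. 78 (1956), 289–309.

[HLX] J. Hart, F. Liu and Q. Xue, *Regularity and continuity of local multilinear maximal type operator*, arXiv:1806.06627.

[HO] P. Hajłasz and J. Onninen, *On boundedness of maximal functions in Sobolev spaces*, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167–176.

[K] J. Kinnunen, *The Hardy–Littlewood maximal function of a Sobolev function*, Israel J. Math. 100 (1997), 117–124.

[La] M. T. Lacey, *The bilinear maximal functions map into $L^p$ for $2/3<p\le1$*, Ann. of Math. 151 (2000), 35–57.

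[Lo] Z. Long, *Endpoint gradient bounds for centered convex maximal operators and probability kernels*, arXiv:2610.35760.

[Lu] H. Luiro, *Continuity of the maximal operator in Sobolev spaces*, Proc. Amer. Math. Soc. 135 (2007), 243–251.

[LXY] F. Liu, Q. Xue and K. Yabuta, *Regularity and continuity of the multilinear strong maximal operators*, arXiv:1801.09828.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
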